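\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\bu}{\mathbf u}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}

\title[Primitive Equations with Weak or No Diffusivity]{The 3D Primitive Equations: Global Well-posedness with Fractional Vertical Diffusivity and Blow-up without Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous 3D primitive equations when the only dissipation in the temperature equation is the vertical diffusion $\kappa(-\partial_z^2)^{\alpha/2}$. For $\kappa>0$ and every $\alpha\in(1,2]$, we prove global well-posedness of strong solutions with large data. For $\alpha=2$ the admissible class of data is larger than $H^2$. For $\kappa=0$ global regularity fails: there are smooth data, and a force and a heat source that are smooth in space and time up to the singular time, for which the temperature gradient blows up in finite time.
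\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The primitive equations model the large scale motion of the ocean and the atmosphere. They arise from the Boussinesq system when the vertical momentum equation is replaced by the hydrostatic balance. This paper is about the amount of heat diffusion that they need in order to be globally well-posed.

We study the system
\begin{gather}
\partial_tv+(v\cdot\nabla_H)v+w\partial_zv+\nabla_Hp+L_1v+f_0v^\perp=F,\label{1.1}\\
\partial_zp+T=0,\qquad \nabla_H\cdot v+\partial_zw=0,\label{1.2}\\
\partial_tT+v\cdot\nabla_HT+w(\partial_zT+b)+\kappa\Lambda^\alpha T=Q,\label{1.3}
\end{gather}
for the horizontal velocity $v$, the vertical velocity $w$, the pressure $p$ and the temperature $T$. Here $\nabla_H=(\partial_x,\partial_y)$, $v^\perp=(-v^2,v^1)$, and
$$
L_1=-\frac1{R_1}\Delta_H-\frac1{R_2}\partial_z^2,\qquad\Lambda=(-\partial_z^2)^{1/2},
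$$
with $R_1,R_2>0$. The constants $f_0$, $b$ and $\kappa\geq0$ are the Coriolis parameter, a background temperature gradient and the diffusivity. The force $F$ and the heat source $Q$ are given. The usual vertical eddy diffusivity corresponds to $\alpha=2$.

Global weak solutions were constructed by Lions, Temam and Wang \cite{LTW}. With full viscosity and diffusivity, the global well-posedness of strong solutions in 3D is due to Cao and Titi \cite{CT07}. For \eqref{1.1}--\eqref{1.3} with $\alpha=2$, they found global a priori estimates in \cite{CT12}, and Cao, Li and Titi \cite{CLTv} proved global well-posedness for $H^2$ data. The latter authors also treated horizontal diffusivity \cite{CLTh}, and then removed the vertical viscosity in both cases \cite{CLThh,CLThv}. The best result we know for vertical diffusivity is that of Cao, Li, Titi and Wang \cite{CLTW}, which needs only horizontal viscosity and data close to $H^1$. For recent work on horizontal diffusivity see \cite{LY,WZ}. In all of these theorems the temperature has a second order diffusion in at least one direction. Fractional dissipation has been considered in the 2D momentum equation \cite{ALT,TY}. Without any diffusivity, the viscous non-hydrostatic Boussinesq system is globally regular in 2D \cite{Chae,HouLi}. For the viscous primitive equations in that case there are a local theory under strict stratification \cite{LWD} and a stability theory \cite{LW}, both in 2D. To our knowledge, global regularity for large data had been neither proved nor disproved.

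We have two aims. The first is to extend the theorem of \cite{CLTv} from vertical diffusion of order two to vertical diffusion of any order greater than one. The second is to show that the diffusion cannot be removed altogether.

As in \cite{CLTv}, we work in $\Omega=M\times(-h,h)$, $M=(0,1)^2$, with the conditions
\begin{gather}
v,w,p,T,F,Q\text{ are periodic in }x,y,z,\label{1.4}\\
v,p,F\text{ are even and }w,T,Q\text{ are odd in }z,\label{1.5}\\
(v,T)|_{t=0}=(v_0,T_0).\label{1.6}
\end{gather}
On $M\times(-h,0)$ these amount to $\partial_zv=0$ and $w=T=0$ on the lids, and $\Lambda^\alpha$ is a spectral power of the Dirichlet operator. The problem of \cite{CLTv} is the case $\alpha=2$, $b=1/h$, $F=0$, $Q=0$.

Let $\bar f$ be the vertical average of $f$, and set $\bu=(v,w)$ and $P=\int_{-h}^zT\,dz'$. The projection $\mathbb Pf=f-\nabla_H\Delta_H^{-1}\nabla_H\cdot\bar f$ is bounded on $L^r$ for $1<r<\infty$ and commutes with $L_1$. Equations \eqref{1.1}--\eqref{1.2} are equivalent to
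\begin{gather}
\partial_tv+L_1v=\nabla_H(P-\bar P)+\mathbb P(F-\bu\cdot\nabla v-f_0v^\perp),\label{1.7}\\
\nabla_H\cdot\bar v=0,\qquad w=-\int_{-h}^z\nabla_H\cdot v\,dz'.\label{1.8}
\end{gather}
All function spaces consist of periodic functions, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$.

\begin{definition}\label{def1}
Let $q>3$. A pair $(v,T)$ is a strong solution on $(0,t_0)$ if it satisfies \eqref{1.3}--\eqref{1.8} a.e., and
\begin{gather*}
v\in C([0,t_0];W^{1,q})\cap L^q(0,t_0;W^{2,q}),\qquad\partial_tv\in L^q(0,t_0;L^q),\\
T\in C([0,t_0];L^q)\cap L^\infty(0,t_0;W^{1,q}),\qquad\partial_tT,\ \kappa\Lambda^\alpha T\in L^2(0,t_0;L^2).
\end{gather*}
It is a global strong solution if this holds for all $t_0<\infty$.
\end{definition}

Our main results are the following two theorems.

\begin{theorem}\label{thm1}
Let $\kappa>0$, $1<\alpha\leq2$ and $\max\{3,\frac\alpha{\alpha-1}\}<q<\infty$. Suppose that
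$$
v_0\in W^{2-2/q,q},\qquad T_0\in W^{1,q},\qquad F,Q\in L^\infty_{\rm loc}([0,\infty);W^{1,q})
$$
have the parities \eqref{1.5}, and that $\nabla_H\cdot\bar v_0=0$. Then system \eqref{1.1}--\eqref{1.6} has a unique global strong solution. It depends continuously on the initial data, in the sense of \eqref{3.1} below. If $v_0,T_0,F,Q$ are $C^\infty$, so is the solution.
\end{theorem}

For $\alpha=2$ and $3<q\leq10/3$, the Sobolev embedding shows that these data include the $H^2$ data of \cite{CLTv}.

\begin{theorem}\label{thm2}
Let $\kappa=b=f_0=0$. There are $t_*>0$, functions $F,Q\in C^\infty(\overline\Omega\times[0,t_*])$, and a solution $(v,T)\in C^\infty(\overline\Omega\times[0,t_*))$ of \eqref{1.1}--\eqref{1.5}, such that $T$ is bounded and
$$
\limsup_{t\to t_*}\|\partial_xT(t)\|_1=\infty.
$$
No strong solution with the same initial data and the same $F,Q$ exists on $(0,t_*)$.
\end{theorem}

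The solution in Theorem \ref{thm2} is independent of $y$ and has $v^2=0$, so the result holds already in 2D.

The obstacle in Theorem \ref{thm1} is the term $\nabla_Hw\,\partial_zT$ in the equation for $\nabla_HT$, because $w$ has no more horizontal regularity than $T$. For $\alpha=2$ one integrates by parts in $z$, but for $\alpha<2$ the dissipation does not control the resulting derivative. We estimate $\nabla_HT$ in $L^q$ with a weight that is a convex function of $T$, in the spirit of Bernstein's method. This produces a second dissipative term, and the two together absorb the bad term (Lemma \ref{lem2.2}). The estimates for the velocity follow the ideas of \cite{CT07,CT12,CLThh,CLTW}.

Theorem \ref{thm2} is proved by a cascade. At high horizontal frequency the viscous balance gives $\partial_z^2w\approx R_1T$. Hence a weak temperature wave that does not oscillate in $z$ induces a vertical velocity of its own size in the whole column. Suppose that the column also contains a ``pump'', that is, an oscillation of amplitude $\epsilon$ and vertical frequency $V$ with $\epsilon V\gg1$. The vertical velocity displaces the pump and creates a much stronger wave, which oscillates in $z$. A tiny shear removes this oscillation, and the process is repeated. In this way a very small seed grows into the next pump. The idea of obtaining blow-up with a smooth force from an infinite sequence of oscillatory layers, corrected to ever higher order, is due to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}; see also \cite{ABC,AB}. Our amplification is a form of the echo chains studied in \cite{Bed,DM,Zil}. Here the shear is stopped at each resonance, which allows an infinite cascade in finite time.

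\begin{remark}
Three questions are not settled here. We prove nothing for $\kappa>0$ and $0<\alpha\leq1$; comparing the amplification rate $\epsilon V$ with the damping rate $V^\alpha$ suggests that $\alpha=1$ is the threshold. We do not know whether blow-up occurs with $F=0$ and $Q=0$. Finally, unlike the results of \cite{CLThv,CLTW} for $\alpha=2$, Theorem \ref{thm1} uses the vertical viscosity. Theorem \ref{thm2} holds with or without it.
\end{remark}

In section \ref{sec2} we estimate the solutions of a regularized system, and in section \ref{sec3} we deduce Theorem \ref{thm1}. Section \ref{sec4} constructs one step of the cascade, and section \ref{sec5} iterates it to prove Theorem \ref{thm2}. A technical lemma is proved in the appendix. The letters $C$ and $c$ stand for positive constants whose values may change.

\section{The regularized system}\label{sec2}

In this section and the next, $\kappa,\alpha,q$ are as in Theorem \ref{thm1}, $t_0<\infty$ is arbitrary, and $a=\frac12+\frac3{2q}<1$. We replace \eqref{1.3} by
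\begin{equation}\label{2.1}
\partial_tT+\bu\cdot\nabla T+(\kappa\Lambda^\alpha-\varepsilon\Delta)T=Q-bw,\qquad0<\varepsilon<1.
\end{equation}

\begin{proposition}\label{prop2.1}
For smooth $v_0,T_0,F,Q$ as in Theorem \ref{thm1}, system \eqref{1.4}--\eqref{1.8}, \eqref{2.1} has a global smooth solution, and
\begin{multline*}
\sup_{0\leq t\leq t_0}\big(\|v\|_{W^{2-2/q,q}}+\|T\|_{W^{1,q}}\big)\\
+\int_0^{t_0}\big(\|v\|_{W^{2,q}}^q+\|\partial_tv\|_q^q+\|\Lambda^\alpha T\|_2^2+\|\partial_tT\|_2^2\big)dt\leq C.
\end{multline*}
The constant is independent of $\varepsilon$, and depends on the data only through the norms in Theorem \ref{thm1}.
\end{proposition}

We use three standard facts. First, for $0<t\leq t_0$,
\begin{equation}\label{2.2}
\|e^{-tL_1}f\|_{W^{1,q}}\leq Ct^{-a}\|f\|_{q/2},\qquad\|e^{-tL_1}f\|_{W^{1,\infty}}\leq Ct^{-a}\|f\|_q.
\end{equation}
Second, $\partial_t+L_1$ has maximal $L^q$ regularity \cite{LSU}: the norms of $v$ in Proposition \ref{prop2.1} are controlled by $\|v_0\|_{W^{2-2/q,q}}$ and the $L^q(0,t_0;L^q)$ norm of $(\partial_t+L_1)v$. Third, we have the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry}: for nonnegative integrable functions on $(0,t_0)$, the bound $\phi\leq\phi_0+Ct^{-a}*\phi$ implies $\phi\leq\phi_0+C't^{-a}*\phi_0$.

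The new ingredients are the next two lemmas. For $\alpha<2$, write $A_s=A(x,y,z+s)$ and define
$$
\cD(A,\Theta)=\int_0^\infty\!\!\int_\Omega\Big[(|A|+|A_s|)^{q-2}|A_s-A|^2+(|A|+|A_s|)^q|\Theta_s-\Theta|^2\Big]\frac{ds}{s^{1+\alpha}}.
$$
For $\alpha=2$, let $\cD(A,\Theta)=\int_\Omega(|A|^{q-2}|\partial_zA|^2+|A|^q|\partial_z\Theta|^2)$. Given $K_0>0$, set
$$
\Phi(A,\Theta)=|A|^q(1+\delta_0\Theta^2),\qquad\delta_0=(2qK_0)^{-2}.
$$

\begin{lemma}\label{lem2.1}
The function $\Phi$ is convex on $\mathbb R\times[-K_0,K_0]$. If $A,\Theta\in W^{1,q}$, $\Lambda^\alpha A,\Lambda^\alpha\Theta\in L^2$ and $|\Theta|\leq K_0$, then
$$
\int_\Omega\big(\Phi_A\Lambda^\alpha A+\Phi_\Theta\Lambda^\alpha\Theta\big)\geq c\,\cD(A,\Theta).
$$
\end{lemma}

\begin{proof}
In the Hessian form of $\Phi$ at a vector $(X,Y)$, the mixed term is at most
$$
4\delta_0qK_0|A|^{q-1}|XY|\leq|A|^{q-2}X^2+\delta_0|A|^qY^2.
$$
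So the form is at least $|A|^{q-2}X^2+\delta_0|A|^qY^2$. This settles $\alpha=2$. For $\alpha<2$, use the identity
$$
\int_\Omega f\Lambda^\alpha g=c_\alpha\int_0^\infty\!\!\int_\Omega(f_s-f)(g_s-g)\frac{ds}{s^{1+\alpha}},
$$
and integrate the Hessian along the segment from $(A,\Theta)$ to $(A_s,\Theta_s)$. It remains to note that $\int_0^1|A+t(A_s-A)|^rdt\geq c(|A|+|A_s|)^r$ for $r=q-2$ and $r=q$.
\end{proof}

\begin{lemma}\label{lem2.2}
Let $A,\Theta,\Gamma\in W^{1,q}$ with $|\Theta|,|\Gamma|\leq K_0$, and let $g,\partial_zg\in L^q$. For every $\delta>0$,
$$
\Big|\int_\Omega g|A|^{q-2}A\,\Gamma\,\partial_z\Theta\Big|\leq\delta D+C\big(\|g\|_q^q+\|\partial_zg\|_q^q+\|A\|_q^q\big),
$$
where $D=\cD(A,\Theta)+\cD(A,\Gamma)$ and $C$ depends only on $\delta,K_0,q,\alpha,h$.
\end{lemma}

\begin{proof}
For $\alpha=2$ the integral is at most $K_0\|g\|_q\|A\|_q^{q/2-1}D^{1/2}$, and Young's inequality concludes. Let $\alpha<2$ and $\phi=g|A|^{q-2}A\Gamma$. Since $\int_0^\infty\sin(\xi s)(1-\cos\xi s)s^{-2}ds=\xi\log2$, Parseval's identity gives
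\begin{equation}\label{2.3}
\int_\Omega\phi\,\partial_z\Theta=\frac1{4\log2}\int_0^\infty\!\!\int_\Omega(\phi_s-\phi_{-s})(\Theta_s+\Theta_{-s}-2\Theta)\frac{ds}{s^2}.
\end{equation}
The range $s>1$ contributes at most $C\|g\|_q\|A\|_q^{q-1}$.

Let $\osc$ denote the oscillation over the three points $z-s,z,z+s$, and set
$$
m=|A_{-s}|+|A|+|A_s|,\qquad e=m^{q-2}(\osc A)^2+m^q\big[(\osc\Theta)^2+(\osc\Gamma)^2\big].
$$
Each oscillation is at most twice the largest difference from the value at the point where $|A|$ is largest. Therefore $\int_0^\infty\|e\|_1s^{-1-\alpha}ds\leq CD$.

Let $g^*=\sup_z|g|$, so that $\|g^*\|_q\leq C(\|g\|_q+\|\partial_zg\|_q)$. Then
$$
|\phi_s-\phi_{-s}|\leq Cg^*m^{q/2-1}e^{1/2}+C|g_s-g_{-s}|m^{q-1}.
$$
Where $m>0$ we have $\osc\Theta\leq m^{-q/2}e^{1/2}$. Since $\Theta$ is bounded, also
$$
\osc\Theta\leq C(\osc\Theta)^{1-2/q}\leq Cm^{1-q/2}e^{1/2-1/q}.
$$
Hence
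$$
|\phi_s-\phi_{-s}|\osc\Theta\leq Cg^*e^{1-1/q}+C|g_s-g_{-s}|m^{q/2-1}e^{1/2}.
$$
By H\"older's inequality and $\|g_s-g_{-s}\|_q\leq2s\|\partial_zg\|_q$, the range $s<1$ in \eqref{2.3} contributes at most
$$
C\|g^*\|_qD^{1-\frac1q}\Big(\int_0^1s^{(\alpha-1)q-\alpha-1}ds\Big)^{\frac1q}+C\|\partial_zg\|_q\|A\|_q^{\frac q2-1}D^{\frac12}\Big(\int_0^1s^{\alpha-1}ds\Big)^{\frac12}.
$$
The first integral is finite because $q>\alpha/(\alpha-1)$. Young's inequality finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop2.1}}]
The quadratic terms map $W^{1,q}$ to $L^{q/2}$, and the semigroup of \eqref{2.1} also satisfies \eqref{2.2}, with a constant depending on $\varepsilon$. The contraction principle gives a local solution, which continues as long as its $W^{1,q}$ norm is bounded. It is smooth by the usual parabolic bootstrap. So only the estimate needs proof.

\emph{Step 1: $T$ is bounded.} Suppose that $T+bz$ attains its maximum over $\overline M\times[0,h]$ at some point, and that this maximum exceeds $|b|h$. Then $0<z<h$ at that point. The function $e^{s\partial_z^2}T+bz$ solves the heat equation on $(0,h)$ with boundary values $0$ and $bh$, so it does not exceed the maximum. For $\alpha<2$ we have $\Lambda^\alpha T=c\int_0^\infty(T-e^{s\partial_z^2}T)s^{-1-\alpha/2}ds$. Hence $\Lambda^\alpha T\geq0$ at the point, and this is clear for $\alpha=2$. Minima are treated in the same way. It follows that
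$$
\|T\|_\infty\leq\|T_0\|_\infty+2|b|h+\int_0^{t_0}\|Q\|_\infty dt\leq K_0.
$$

\emph{Step 2: bounds for $v$ and $\partial_zv$.} Since $P$ is bounded, the energy inequality bounds $v$ in $L^\infty(0,t_0;L^2)\cap L^2(0,t_0;H^1)$. Write $\mathbb P(\bu\cdot\nabla v)=\bu\cdot\nabla v+\nabla_H\pi$, where $\pi$ is independent of $z$. As $\overline{\bu\cdot\nabla v}=\nabla_H\cdot\overline{v\otimes v}$, we have $\|\nabla_H\pi\|_{L^2(M)}\leq C\||v||\nabla v|\|_2$. By the 2D inequality $\|f\|_{L^6}^3\leq C\|f\|_{L^4}^2\|f\|_{H^1}$,
$$
\int_\Omega|\nabla_H\pi||v|^3\leq\|\nabla_H\pi\|_{L^2(M)}\int_{-h}^h\|v\|_{L^6(M)}^3dz\leq C\||v||\nabla v|\|_2\|v\|_4^2\|v\|_{H^1}.
$$
Testing \eqref{1.7} with $|v|^2v$, and integrating the $P$ term by parts, we obtain
$$
\frac d{dt}\|v\|_4^4+c\||v||\nabla v|\|_2^2\leq C(1+\|v\|_{H^1}^2)(1+\|v\|_4^4).
$$
Thus $\|v\|_4\leq C$, and $|v||\nabla v|$ is bounded in $L^2(0,t_0;L^2)$. The vertical average of \eqref{1.7} is then a heat equation with a source in $L^2(0,t_0;L^2)$, so $\|\bar v\|_{H^1(M)}\leq C$.

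The function $\zeta=\partial_zv$ satisfies
$$
\partial_t\zeta+\bu\cdot\nabla\zeta+L_1\zeta=(\nabla_H\cdot v)\zeta-(\zeta\cdot\nabla_H)v+\nabla_HT-f_0\zeta^\perp+\partial_zF.
$$
Test with $|\zeta|^{q-2}\zeta$, and move the derivatives off $v$ and $T$. With $f=|\zeta|^{q/2}$ this gives
$$
\frac d{dt}\|f\|_2^2+c\|\nabla f\|_2^2\leq C\int_\Omega|v|^2f^2+C(1+\|f\|_2^2).
$$
Moreover $\int_\Omega|v|^2f^2\leq C\|v\|_4^2\|f\|_2^{1/2}\|f\|_{H^1}^{3/2}$. Hence $\|\zeta\|_q\leq C$, and together with the bound on $\bar v$ we get $\|v\|_q\leq C$. Since $\|w\|_\infty\leq C\|\nabla v\|_\infty$, it follows that
\begin{equation}\label{2.4}
\|\bu\cdot\nabla v\|_q\leq C\|\nabla v\|_\infty.
\end{equation}

\emph{Step 3: the velocity in terms of $\nabla_HT$.} Let $Y(t)=3+\sup_{s\leq t}\|\nabla_HT\|_q^q$. Maximal regularity, \eqref{2.4} and the inequality $\|\nabla v\|_\infty\leq\delta\|\nabla^2v\|_q+C_\delta\|v\|_q$ give
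\begin{equation}\label{2.5}
\int_0^t\big(\|v\|_{W^{2,q}}^q+\|\partial_tv\|_q^q\big)ds\leq C+C\int_0^tY\,ds.
\end{equation}
By Step 1 and \eqref{2.2},
$$
\|\nabla e^{-sL_1}\nabla_H(P-\bar P)\|_\infty\leq C\min\{s^{-1},s^{-a}\|\nabla_HT\|_q\}.
$$
So Duhamel's formula and \eqref{2.4} yield
$$
\|\nabla v(t)\|_\infty\leq Ct^{-a}+C\log Y(t)+C\int_0^t(t-s)^{-a}\|\nabla v\|_\infty ds.
$$
As $Y$ is nondecreasing, the singular Gronwall inequality implies
\begin{equation}\label{2.6}
\|\nabla v(t)\|_\infty\leq C\big(t^{-a}+\log Y(t)\big).
\end{equation}

\emph{Step 4: the gradient of $T$.} Let $A=\partial_xT$ and $g=\partial_xw$, so that $\|g\|_q+\|\partial_zg\|_q\leq C\|\nabla^2v\|_q$. Then
$$
\partial_tA+\bu\cdot\nabla A+(\kappa\Lambda^\alpha-\varepsilon\Delta)A=-g\partial_zT+R,
$$
with $R=\partial_xQ-\partial_xv\cdot\nabla_HT-bg$. Multiply this equation by $\Phi_A(A,T)$, multiply \eqref{2.1} by $\Phi_\Theta(A,T)$, add, and integrate. The transport terms vanish, and the $\varepsilon$ terms have a good sign by convexity. By Lemma \ref{lem2.1},
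\begin{align*}
\frac d{dt}\int_\Omega\Phi(A,T)+c\,\cD(A,T)\leq{}&\Big|\int_\Omega g\,\Phi_A\partial_zT\Big|+C\|R\|_q\|A\|_q^{q-1}\\
&+C\|Q-bw\|_\infty\|A\|_q^q.
\end{align*}
Apply Lemma \ref{lem2.2} with $\Theta=T$ and $\Gamma=1+\delta_0T^2$, for which $D\leq C\cD(A,T)$. This gives
$$
\frac d{dt}\int_\Omega\Phi(A,T)\leq C\|\nabla^2v\|_q^q+C(1+\|\nabla v\|_\infty)Y.
$$
The same holds for $\partial_yT$. By \eqref{2.5} and \eqref{2.6},
$$
Y(t)\leq C+C\int_0^t(s^{-a}+\log Y)Y\,ds,
$$
and therefore $Y\leq C$. This proves all the bounds on $v$.

The equation for $\partial_zT$ has the source $\partial_zQ-\zeta\cdot\nabla_HT+(\nabla_H\cdot v)(\partial_zT+b)$. Hence
$$
\frac d{dt}\|\partial_zT\|_q\leq C(1+\|\nabla v\|_\infty)(1+\|\partial_zT\|_q),
$$
and $\|\partial_zT\|_q\leq C$. Finally,
\begin{equation}\label{2.7}
Q-bw-\bu\cdot\nabla T\quad\text{is bounded in }L^q(0,t_0;L^q).
\end{equation}
Testing \eqref{2.1} with $(\kappa\Lambda^\alpha-\varepsilon\Delta)T$ gives the bounds on $\Lambda^\alpha T$ and $\partial_tT$.
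\end{proof}

\section{The system with fractional vertical diffusion}\label{sec3}

We now remove the regularization and prove uniqueness and smoothness.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
\emph{Existence.} Mollify the data and the forces, and apply Proposition \ref{prop2.1} with $\varepsilon\to0$. By the Aubin--Lions lemma \cite[Corollary 4]{Simon}, along a subsequence, $v$ converges in $C([0,t_0];W^{1,q})$ and $T$ converges uniformly. The other quantities in the proposition converge weakly or weakly-$*$. The limit is a strong solution.

\emph{Uniqueness and continuous dependence.} Let $(v_1,T_1)$ and $(v_2,T_2)$ be strong solutions with the same $F,Q$. Set $v=v_1-v_2$, $w=w_1-w_2$ and $A=T_1-T_2$. Then
$$
\partial_tA+\bu_1\cdot\nabla A+\kappa\Lambda^\alpha A=-w\partial_zT_2-v\cdot\nabla_HT_2-bw.
$$
The temperatures are bounded and all terms lie in $L^2(0,t_0;L^2)$. So we may compute $\frac d{dt}\int_\Omega\Phi(A,T_1)$ as in Step 4 above. Since $A$ is bounded, $\cD(A,T_2)\leq C\cD(A,T_1)$. Lemma \ref{lem2.2}, with $g=w$, $\Theta=T_2$ and $\Gamma=1+\delta_0T_1^2$, gives
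$$
\frac d{dt}\int_\Omega\Phi(A,T_1)\leq C\|v\|_{W^{1,q}}^q+C(1+\|w_1\|_\infty)\|A\|_q^q.
$$
Let $v_A$ solve $(\partial_t+L_1)v_A=\nabla_H(P-\bar P)$ with zero data, where now $P=\int_{-h}^zA\,dz'$. Maximal regularity gives $\int_0^t\|v_A\|_{W^{1,q}}^q\leq C\int_0^t\|A\|_q^q$. The difference of the quadratic terms in \eqref{1.7} is at most $C\|v\|_{W^{1,q}}$ in $L^{q/2}$. Thus, by \eqref{2.2},
$$
\|v(t)\|_{W^{1,q}}\leq C\|v(0)\|_{W^{1,q}}+\|v_A(t)\|_{W^{1,q}}+C\int_0^t(t-s)^{-a}\|v\|_{W^{1,q}}ds.
$$
The singular Gronwall inequality now yields
$$
\int_0^t\|v\|_{W^{1,q}}^q\leq C\|v(0)\|_{W^{1,q}}^q+C\int_0^t\|A\|_q^q.
$$
Combining the two estimates, we arrive at
\begin{equation}\label{3.1}
\sup_{t\leq t_0}\|A\|_q^q+\int_0^{t_0}\|v\|_{W^{1,q}}^qdt\leq C\big(\|A(0)\|_q^q+\|v(0)\|_{W^{1,q}}^q\big),
\end{equation}
where $C$ depends on the norms of the two solutions.

\emph{Smoothness.} For smooth data it suffices to bound the regularized solutions in every $H^s$, uniformly in $\varepsilon$. Proposition \ref{prop2.1} now applies with every large $q$. Fix $\sigma\in(1,\alpha)$ and $q>\max\{6,\frac{2\sigma+1}{\sigma-1}\}$. The operator $\Lambda^\sigma e^{-t\kappa\Lambda^\alpha}$ has norm at most $Ct^{-\sigma/\alpha}$ on $L^q$. By \eqref{2.7} and Duhamel's formula, $\Lambda^\sigma T$ is bounded in $L^q(0,t_0;L^q)$. Split $T$ into dyadic pieces with frequencies $|\xi_H|+|\xi_3|^\sigma\sim2^n$. Bernstein's inequality gives
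$$
\|\partial_zT\|_\infty\leq C\sum_{n\geq0}2^{n(\frac1\sigma+\frac{2+1/\sigma}q-1)}\big(\|T\|_{W^{1,q}}+\|\Lambda^\sigma T\|_q\big),
$$
and the series converges. So $\partial_zT$ is bounded in $L^2(0,t_0;L^\infty)$.

For $|\beta|\leq s$, the commutator estimate of Kato--Ponce type \cite{KP} bounds $\|[\partial^\beta,\bu\cdot\nabla]T\|_2$ by a multiple of
\begin{multline*}
\|\nabla v\|_\infty\|T\|_{H^s}+\|v\|_{W^{s,6}}\|\nabla T\|_3\\
+\|\nabla w\|_6\|\partial_zT\|_{W^{s-1,3}}+\|w\|_{H^s}\|\partial_zT\|_\infty.
\end{multline*}
Here
\begin{gather*}
\|v\|_{W^{s,6}}+\|w\|_{H^s}\leq C\|v\|_{H^{s+1}},\\
\|\partial_zT\|_{W^{s-1,3}}\leq C\|\partial_zT\|_{H^{s-1/2}}\leq C\|\Lambda^{\alpha/2}T\|_{H^s},
\end{gather*}
and the right-hand sides are absorbed by the dissipation. Also $\|\bu\cdot\nabla v\|_{H^{s-1}}\leq C\|v\|_{W^{1,\infty}}\|v\|_{H^s}$. Hence $Y_s=1+\|v\|_{H^s}^2+\|T\|_{H^s}^2$ satisfies
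$$
\frac d{dt}Y_s\leq C\big(1+\|v\|_{W^{2,6}}^2+\|\partial_zT\|_\infty^2\big)Y_s,
$$
and $Y_s\leq C$. Time derivatives are then bounded by the equations.
\end{proof}

\section{The system without diffusion}\label{sec4}

From now on $\kappa=b=f_0=0$ and $\nu=1/R_1$. All functions are independent of $y$, the second component of the velocity is zero, and $v$ denotes the first. For smooth periodic $\Psi$ and $T$, odd in $z$, put $v=\partial_z\Psi$, $w=-\partial_x\Psi$ and
\begin{equation}\label{4.1}
\cR(\Psi,T)=\big((\partial_t+\bu\cdot\nabla+L_1)\partial_z^2\Psi-\partial_xT,\ (\partial_t+\bu\cdot\nabla)T\big).
\end{equation}
Choose $p$ with $\partial_zp=-T$ and $\bar p=-\overline{|v|^2}$. Then \eqref{1.1}--\eqref{1.5} hold with $Q=\cR_2$, and with $F$ equal to the $z$-primitive of $\cR_1$ of zero vertical mean. So our task is to construct a singular pair $(\Psi,T)$ whose residual $\cR$ is smooth.

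We describe functions only for $0\leq z\leq h$. Temperatures will vanish near $z=0,h$. Stream functions will vanish at $z=0,h$ and be linear in $z$ nearby. Their odd periodic extensions are therefore smooth.

Let $I_1=[\frac h5,\frac{2h}5]$ and $I_2=[\frac{3h}5,\frac{4h}5]$ be two layers, and let $\ell_1=z$ and $\ell_2=h-z$. We fix the following real functions of Gevrey class 2:
\begin{itemize}
\item an even cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$;
\item the step $\sH(s)=(1+e^{1/s-1/(1-s)})^{-1}$, extended by $0$ for $s\leq0$ and by $1$ for $s\geq1$;
\item nonzero functions $G_\iota(z)$ supported in $I_\iota$, and $g_\iota=\ell_\iota\partial_zG_\iota$, for $\iota=1,2$;
\item a function $\omega(z)$ with zero mean, equal to $z$ near $[\frac h5,\frac{4h}5]$ and constant near each of $0$ and $h$.
\end{itemize}
Let $K$ be the inverse of $-\partial_z^2$ on $(0,h)$ with Dirichlet conditions. If $f$ is supported in $I_1$, then
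\begin{equation}\label{4.2}
Kf=\frac{\ell_2}h\int_0^h\ell_1f\,dz\quad\text{on }I_2,
\end{equation}
and the same holds with the indices exchanged.

For a large number $k$ we set
\begin{gather*}
\cL=\log k,\qquad\tau=\cL^{-1},\qquad N=e^{\cL^{1/2}},\qquad d=e^{-\cL^{1/3}},\\
\lambda=k^{1/1000},\qquad V=k^{3/4},\qquad\epsilon=\lambda/V.
\end{gather*}
A prime means that $k$ is replaced by $k'=k^{5/4}$. We write $[f]\leq X$ if $|\partial^\beta f|\leq XN^{|\beta|}(|\beta|!)^2$ for all multi-indices $\beta$ in $(t,x,z)$.

\begin{definition}\label{def4}
A pump of frequency $k$ in the layer $I_\iota$, with $J$ harmonics and starting at time $t_0$, is a pair of real functions
$$
(\psi,\theta)=\sum_{0<|l|\leq J}(B_l,A_l)(t,x,z)\,e^{il(kx+\mu z)},\qquad t_0\leq t\leq1,
$$
where $k^{1/2}\leq\mu\leq V$, the $A_l$ and $B_l$ are supported in $\{|x|\leq2d,\ z\in I_\iota\}$, and
\begin{gather}
\big[A_l-\mathbf 1_{|l|=1}\,\epsilon\,\chi(x/d)g_\iota(z)\big]\leq\epsilon k^{-1/30},\label{4.3}\\
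[\partial_tA_l]\leq\epsilon k^{-1/4},\qquad\big[i\nu l^3k\mu^2B_l-A_l\big]\leq\epsilon k^{-1/4}.\label{4.4}
\end{gather}
\end{definition}

The goal of this section is the following proposition. It holds equally, with the same proof, when the two layers are exchanged.

\begin{proposition}\label{prop4.1}
For an integer $r\geq1$ let $J(r)=2^{40r+60}$. There is $k_*(r)$ with the following property. Let $(\psi_0,\theta_0)$ be a pump of frequency $k\geq k_*(r)$ in $I_1$, with at most $J(r)$ harmonics, starting at $t_0\leq\frac12$. Then there are $t_1\in(t_0,t_0+\frac12\cL^{-1/2})$ and a smooth pair $(\Psi,T)$ on $[t_0,1]$, supported in $|x|\leq4d$ and with $|T|\leq1$, such that:

(i) $(\Psi,T)=(\psi_0,\theta_0)$ for $t$ close to $t_0$;

(ii) for $t\geq t_1$, the pair is supported in $I_1\cup I_2$, and its part in $I_2$ is a pump of frequency $k'$ with $J(r)$ harmonics;

(iii) with $\vartheta(t)=\sH(\tau^{-2}(t-t_0)-1)$,
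$$
\cR(\Psi,T)=(1-\vartheta)\cR(\psi_0,\theta_0)+\cS,\qquad\|\cS\|_{C^r}\leq k^{-1/20},
$$
where the norm is taken in space and time, and $\cS=0$ for $t$ close to $t_0$.
\end{proposition}

In the rest of the section, $J=J(r)$, constants may depend on $r$, and $k$ is large. In particular $N^C\leq\lambda$ and $\cL^CN\leq N'$. For a weight $X=X(t)\geq0$, we write $f=\cO(X)$ if
$$
|\partial^\beta f(t,x,z)|\leq\cL^CX(t)\,(\cL^CN)^{|\beta|}(|\beta|!)^2\quad\text{for all }\beta.
$$
The usual Gevrey estimates give the following rules. Weights multiply under products. A derivative costs a factor $N$. Integration in time preserves a nondecreasing weight. If $f=\cO(1)$ and $|f|\geq c$, then $1/f=\cO(1)$. We apply these rules a number of times that depends only on $r$. Set
$$
m=1000(2r+3),\qquad k_0=k'-mk,\qquad W=k^{-7/8},\qquad\gamma=\epsilon'/W=k^{-0.06125}.
$$

\medskip\noindent\emph{The background.}
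We use the shear $U=\dot\sigma(t)\omega(z)$, with $\sigma$ defined as follows. A \emph{move} from $\sigma^-$ to $\sigma^+$, beginning at time $t^-$, lasts a time $\tau^2$ and is given by
$$
\sigma=\sigma^-+(\sigma^+-\sigma^-)\sH\big((t-t^-)/\tau^2\big).
$$
Let $\sigma=(V-\mu)/k$ on $[t_0,t_0+2\tau^2]$. Then $\sigma$ moves to $0$, arriving at a time $t_a$. For $t\geq t_a$ we write
$$
\sigma=\frac{\xi V}{k_0+\xi k}.
$$
By successive moves, $\xi$ visits in increasing order all fractions in $[0,m]$ with denominator at most $J$. At each integer $0,1,\dots,m$ it rests for a time $\tau$. Let $t_b$ be the time of arrival at $m$. After the last rest, $\xi$ moves back to $m-\frac1{2J}$, arrives at a time $t_1$, and stays there. Thus $t_1-t_0\leq C\tau$ and $U=\cO(k^{-1/4})$.

During the last rest we switch on a weak stratification in $I_2$:
$$
G=\gamma\,G_2(z)\,\frac d{dt}\sH\big((t-t_b)/\tau\big)=\cO(\gamma).
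$$
We look for $(\Psi,T)$ in the form
$$
(\Psi,T)=(\Psi_B,T_B)+(\psi,\theta),\qquad(\Psi_B,T_B)=\chi\Big(\frac x{2d}\Big)\Big(\int_0^zU\,dz',\ G\Big),
$$
with $(\psi,\theta)$ supported in $|x|\leq2d$. In the rest of the section, $v=\partial_z\psi$, $w=-\partial_x\psi$ and $\zeta=\partial_z^2\psi$. Then $\cR(\Psi,T)=\cR(\Psi_B,T_B)+E(\psi,\theta)$, where
\begin{align}
E_1&=(\partial_t+U\partial_x+L_1)\zeta+w\partial_z^2U-\partial_x\theta+(v\partial_x+w\partial_z)\zeta,\label{4.5}\\
E_2&=(\partial_t+U\partial_x)\theta+w\partial_zG+(v\partial_x+w\partial_z)\theta.\label{4.6}
\end{align}

\medskip\noindent\emph{Modes.}
The functions $\psi,\theta,E_1,E_2$ will be finite sums of modes
$$
f=\sum_{j,l}f_{jl}(t,x,z)\,e^{i(k_{jl}x+\eta_{jl}z)},\qquad k_{jl}=jk_0+lk,\qquad\eta_{jl}=lV-k_{jl}\sigma(t),
$$
with $|j|\leq J$, $|l|\leq C$ and $f_{-j,-l}$ the complex conjugate of $f_{jl}$. Derivatives and products are computed mode by mode. The envelopes $f_{jl}$ with $j\neq0$ will vanish for $t\leq t_a$, and we consider those modes only for $t\geq t_a$. On both layers, $\partial_t+U\partial_x$ annihilates the phases.

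For $(j,l)\neq(0,0)$ we have $k\leq|k_{jl}|\leq Ck'$ and $|\eta_{jl}|\leq CV$. Moreover $|\eta_{0l}|\geq k^{1/2}$, and
\begin{equation}\label{4.7}
\eta_{jl}=\frac{V(l-j\xi)}{1+\xi k/k_0}\qquad\text{for }t\geq t_a.
\end{equation}
The \emph{window} of such a mode is the set of times when $|\eta_{jl}|\leq2k^{1/3}$. Modes with $j=0$ have empty windows. If $j\neq0$, then $|\xi-l/j|\leq k^{-1/3}$ on the window. So for fixed $j>0$, the nonempty windows are those of $l=0,1,\dots,jm$, and they are disjoint successive intervals. Only windows with $l=jm$ contain times $t\geq t_b$, and no window contains a time $t\geq t_1$.

For $\eta=\eta_{jl}$, let $\chi_{jl}=\chi(k^{-1/3}\eta)$, which vanishes outside the window. Define
$$
K_\eta Z=e^{-i\eta z}K(e^{i\eta z}Z),\qquad\cK_{jl}Z=\chi_{jl}K_\eta Z+(1-\chi_{jl})\eta^{-2}Z.
$$
Let $I_*=I_1\cup I_2\cup\operatorname{supp}\partial_z^2\omega$ and $\langle\eta\rangle=1+|\eta|$. The next lemma is proved in the appendix.

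\begin{lemma}\label{lem4.1}
For $\eta=\eta_{jl}$ and $n\geq1$ we have $|\partial_t^n\eta|\leq\cL^{Cn}(n!)^2\langle\eta\rangle$. If $Z=\cO(X)$ is supported in $I_*$, then
\begin{gather*}
K_\eta Z=\cO(X),\qquad\cK_{jl}Z=\cO(N^2X\langle\eta\rangle^{-2}),\\
-(\partial_z+i\eta)^2\cK_{jl}Z=Z+\cO(N^2Xk^{-1/3}),
\end{gather*}
and the last function is supported in the support of $Z$.
\end{lemma}

\medskip\noindent\emph{Sizes and supports.}
Define a nondecreasing weight $\rho$ by $\rho=0$ for $t<t_a$, $\rho=\lambda^{\xi-m}$ for $t_a\leq t\leq t_b$, and $\rho=1$ for $t\geq t_b$. Put $X_0=W$ and $X_j=W\rho^{|j|}$. Then
\begin{equation}\label{4.8}
X_{j_1}X_{j_2}\leq WX_{j_1+j_2}.
\end{equation}
We say that a pair $Y=(\psi,\theta)$, respectively a residual $E=(E_1,E_2)$, has \emph{size} $a$ if for all $(j,l)\neq(0,0)$
\begin{align*}
\psi_{jl}&=\cO\big(aX_j|k_{jl}|^{-1}\langle\eta_{jl}\rangle^{-2}\big),&\theta_{jl}&=\cO(aX_j),\\
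\text{respectively}\quad(E_1)_{jl}&=\cO(a|k_{jl}|X_j),&(E_2)_{jl}&=\cO(aX_j).
\end{align*}
A pair is \emph{admissible} if it has no $(0,0)$ mode, $\psi=0$ at $z=0,h$, and its envelopes have the following properties.
\begin{itemize}
\item[(S1)] They vanish for $|x|\geq2d$, and for $|x|\geq2d'$ if $j\neq0$. Those of $\theta$ are supported in $I_1\cup I_2$, and those of $\zeta$ in $I_*$.
\item[(S2)] On $I_2$, $\theta$ and $\zeta$ vanish for $t\leq t_b$, while $\psi$ and $\theta$ contain only modes with $l=jm$ for $t\geq t_b$.
\item[(S3)] For $t\geq t_1$, $\psi$ is supported in $I_1\cup I_2$.
\end{itemize}
A residual is admissible if (S1)--(S3) hold with $E_2$ in place of $\theta$, and $E_1$ in place of both $\psi$ and $\zeta$. By \eqref{4.5}--\eqref{4.6}, the residual of an admissible pair is admissible.

The sheared pump is the pair $Y^0=(\psi^0,\theta^0)$ with envelopes
$$
\psi^0_{0l}=(\mu/\eta_{01})^2B_l,\qquad\theta^0_{0l}=A_l.
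$$
It is admissible, has size $\epsilon/W=\lambda k^{1/8}$, and equals $(\psi_0,\theta_0)$ for $t\leq t_0+2\tau^2$. We put $A_0=0$. The main part of the linearization of $E$ at $Y^0$ is the operator $\Pi$ given by
\begin{align*}
(\Pi_1Y)_{jl}&=\nu k_{jl}^2\zeta_{jl}-ik_{jl}\theta_{jl},\\
(\Pi_2Y)_{jl}&=\partial_t\theta_{jl}+\mathbf 1_{j\neq0}\sum_n\eta_{0,l-n}A_{l-n}\,k_{jn}\psi_{jn}.
\end{align*}

\begin{lemma}\label{lem4.2}
Let $Y$ and $\tilde Y$ be admissible, of sizes $\lambda^2$ and $a\leq\lambda^2$. Then
$$
E(Y^0+Y+\tilde Y)-E(Y^0+Y)-\Pi\tilde Y-(0,\tilde w\partial_zG)
$$
has size $a\lambda^{-2}k^{-1/9}$, and $(0,\tilde w\partial_zG)$ has size $a\gamma$. Moreover, $E(Y^0)$ has size $k^{-1/9}$, and the $(0,0)$ mode of $E(Y^0+Y)$ is $\cO(k^{-1/2})$.
\end{lemma}

\begin{proof}
For a pair of size $a$, the envelopes of $w$, $v$ and $\zeta$ are
$$
\cO(aX_j\langle\eta_{jl}\rangle^{-2}),\qquad\cO(aNX_j/|k_{jl}|),\qquad\cO(aN^2X_j/|k_{jl}|).
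$$
This gives the claim on $\tilde w\partial_zG$. On a mode, $\partial_x$ costs $|k_{jl}|$, while $\partial_z$ and $\partial_t$ cost at most $V$. In a quadratic term we use \eqref{4.8}, and the fact that each factor has size at most $\epsilon/W$. Up to powers of $N$, each remaining term then has size $a$ times the factor in this table.
$$
\begin{array}{l|l}
\text{term}&\text{factor}\\\hline
\partial_z^2\zeta\text{ in }E_1&V^2/k^2=k^{-1/2}\\
\text{all other terms of }E_1\text{ not in }\Pi_1&k^{-1}\\
U\partial_x\text{ acting on an envelope of }\theta&k^{-1/4}\\
v\partial_x\theta&\epsilon k'/k=\lambda k^{-1/2}\\
w\partial_z\theta,\text{ for a mode of }w\text{ with }j=0&\epsilon V/k=\lambda k^{-1}\\
\tilde w\partial_z\theta^0,\text{ with a derivative on an envelope}&\epsilon+\lambda k^{-1}\\
w\partial_z\theta,\text{ with neither factor from }Y^0&\lambda^2WV=\lambda^2k^{-1/8}
\end{array}
$$
Since $\lambda^4N^C\leq k^{1/72}$, the first assertion follows.

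For $E(Y^0)$, use the first five rows with $a=\lambda k^{1/8}$. Those terms have size $\lambda N^Ck^{-1/8}$. What is left is $\partial_tA_l$ in $E_2$, and
$$
(\Pi_1Y^0)_{0l}=ilk\big(i\nu l^3k\mu^2B_l-A_l\big)+\cO(k\epsilon N^2/\mu)
$$
in $E_1$. By \eqref{4.4} these have size $\lambda k^{-1/8}$. Finally, only the quadratic terms have a $(0,0)$ mode, and it is $\cO(N^C\epsilon^2(V+k'/k))=\cO(k^{-1/2})$.
\end{proof}

The next lemma is the reason for the weight $\rho$. It shows that each resonance amplifies by at most $\lambda$, so that no exponential growth occurs.

\begin{lemma}\label{lem4.3}
Let $R_{jl}=\cO(aX_j)$, for finitely many $(j,l)\neq(0,0)$, be supported in $I_1\cup I_2$. The system
\begin{equation}\label{4.9}
\partial_t\theta_{jl}=\frac i\nu\sum_n\eta_{0,l-n}A_{l-n}\,\chi_{jn}K_{\eta_{jn}}\theta_{jn}+R_{jl},\qquad\theta_{jl}|_{t=t_0}=0,
\end{equation}
has a solution with finitely many modes, and $\theta_{jl}=\cO(a\lambda X_j)$. On the window of $(j,l)$ we have $\theta_{jl}=\cO(aX_j)$.
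\end{lemma}

\begin{proof}
For $j=0$ the sum is absent. By conjugation it remains to treat $j>0$. At any time at most one $n$ contributes to the sum. As $A_0=0$, a mode does not act on itself. So the system is solved explicitly, one window after another.

On the window of $(j,l)$, the weight $X_j$ is comparable to $W\lambda^{l-jm}$. There, $\theta_{jl}$ equals $\int_{t_0}^tR_{jl}=\cO(aX_j)$ plus the contributions of the earlier windows $n<l$. We have $\eta_{0,l-n}A_{l-n}=\cO(\lambda)$. By induction and Lemma \ref{lem4.1}, window $n$ contributes $\cO(\lambda\cdot aW\lambda^{n-jm})$, which is $\cO(aX_j)$ on the window of $(j,l)$. This proves the bound on the windows. Consequently the right-hand side of \eqref{4.9} is $\cO(a\lambda X_j)$ at all times, and integration gives the other bound.
\end{proof}

\begin{lemma}\label{lem4.4}
If $E$ is an admissible residual of size $a$, there is an admissible pair $\tilde Y$ of size $a\lambda^3$ such that $\Pi\tilde Y+E$ has size $ak^{-1/4}$. If $E$ vanishes up to some time, so does $\tilde Y$.
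\end{lemma}

\begin{proof}
For $(j,l)\neq(0,0)$ let $e_{jl}=ik_{jl}^{-1}(E_1)_{jl}=\cO(aX_j)$. Solve \eqref{4.9} with
$$
R_{jl}=\frac i\nu\sum_n\eta_{0,l-n}A_{l-n}\chi_{jn}K_{\eta_{jn}}e_{jn}-(E_2)_{jl}=\cO(a\lambda X_j),
$$
and define $\tilde Y=(\psi,\theta)$ by
\begin{equation}\label{4.10}
\psi_{jl}=\frac1{i\nu k_{jl}}\cK_{jl}Z_{jl},\qquad Z_{jl}=\theta_{jl}+e_{jl}=\cO(a\lambda^2X_j).
\end{equation}
By Lemma \ref{lem4.1}, $\tilde Y$ has size $a\lambda^2N^2\leq a\lambda^3$, and
$$
\nu k_{jl}^2\zeta_{jl}=ik_{jl}Z_{jl}+\cO\big(|k_{jl}|\,a\lambda^3k^{-1/3}X_j\big).
$$
Since $ik_{jl}Z_{jl}=ik_{jl}\theta_{jl}-(E_1)_{jl}$, this is the required bound for $\Pi_1\tilde Y+E_1$. In $\Pi_2\tilde Y+E_2$, only the part $(1-\chi_{jn})\eta_{jn}^{-2}$ of $\cK_{jn}$ survives. It gives a term of size $a\lambda^3k^{-2/3}$.

All these operations are pointwise in $x$, and the sums over $n$ are supported in $I_1$. With the support statement of Lemma \ref{lem4.1}, this gives (S1) and the first half of (S2). Outside the window, $\cK_{jl}$ is a multiplication operator. This applies to all modes with $l\neq jm$ when $t\geq t_b$, and to all modes when $t\geq t_1$. So the rest of (S2), and (S3), follow.
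\end{proof}

We can now construct the amplified wave.

\begin{lemma}\label{lem4.5}
There are a seed $S$, supported in $I_1$ and consisting of the modes $\pm(1,0)$, and an admissible pair $Y^1$ with modes $j=\pm1$, with the following properties. We have $S_{10}=\cO(Wk^{-2r-3})$, and $(0,S)$ is an admissible residual. The pair $Y^1$ has size $\lambda^2$, and $\Pi Y^1-(0,S)$ has size $k^{-1/4}$. Finally, during the last rest,
\begin{equation}\label{4.11}
\psi^1_{1m}=\frac W{ik'}\,\chi(x/d')\,\ell_2(z)\quad\text{on }I_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_0=\ell_1$ and $\phi_{n+1}=K(g_1\phi_n)$. If $\phi_{n+1}$ vanishes on the open set $\{g_1\neq0\}$, then so does $g_1\phi_n=-\partial_z^2\phi_{n+1}$. By induction $g_1\phi_m\not\equiv0$. Put $\phi=g_1^2\phi_m$. Since $K$ is symmetric,
$$
c_m:=\int_0^h\ell_1(g_1K)^m\phi\,dz=\int_0^hg_1^2\phi_m^2\,dz>0.
$$
Let $\hat\theta_{1l}$ solve \eqref{4.9} with the single source $\hat R_{10}=\phi(z)\frac d{dt}\sH((t-t_a)/\tau^2)$. Lemma \ref{lem4.3} applies with $a=\lambda^m/W$. Thus $\hat\theta_{1m}=\cO(\lambda^m)$ on its window, where it is independent of time.

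We claim that for $|x|\leq d$, and for $t\geq t_a+\tau^2$ in the window of $(1,l)$,
\begin{equation}\label{4.12}
\hat\theta_{1l}=\Big(\frac{i\lambda\tau}\nu\Big)^l\big((g_1K)^l\phi+O(\tau)\big),\qquad0\leq l\leq m,
\end{equation}
where the error is in the supremum norm. This is clear for $l=0$. The window of $(1,l)$ consists of a rest of length $\tau$, on which $\eta_{1l}=0$, and of parts of at most two moves, each of length $\tau^2$. By \eqref{4.3} and \eqref{4.7},
$$
\eta_{01}A_1=\lambda\big(g_1+O(k^{-1/30})\big),\qquad\eta_{0n}A_n=O(\lambda k^{-1/30})\quad\text{for }n\geq2.
$$
So window $l$ adds the main term of \eqref{4.12} to $\hat\theta_{1,l+1}$, with an error of relative size $O(\tau)$. The earlier windows add $O(k^{-1/30}(\lambda\tau)^l)$. This proves the claim.

Let $\Gamma(x)=\int_0^h\ell_1\hat\theta_{1m}\,dz$, evaluated on the last window. Then $\Gamma=\cO(\lambda^m)$. By \eqref{4.12}, $|\Gamma|\geq c(\lambda\tau)^m$ for $|x|\leq d$. Since $2d'\leq d$ and $1/d'\leq N$,
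$$
S_0(x):=\nu hW\chi(x/d')/\Gamma(x)=\cO(W\lambda^{-m}).
$$
Set $S_{10}=S_0\hat R_{10}$ and $\theta^1_{1l}=S_0\hat\theta_{1l}$, with the conjugate modes for $j=-1$. Define $\psi^1$ by \eqref{4.10} with $Z=\theta^1$. System \eqref{4.9} is pointwise in $x$, so $\theta^1$ solves it with the source $S$, and $S_{10}=\cO(X_1)$. Thus $\theta^1_{1l}=\cO(\lambda X_1)$. The sizes and the admissibility follow as in Lemma \ref{lem4.4}. Since $k_{1m}=k'$, formula \eqref{4.2} gives \eqref{4.11}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop4.1}}]
Given $Y^1,\dots,Y^n$, let
$$
E^n=E(Y^0+Y^1+\dots+Y^n)-(1-\vartheta)E(Y^0)-(0,S).
$$
Let $Y^{n+1}$ be the pair that Lemma \ref{lem4.4} assigns to $E^n$. By Lemmas \ref{lem4.2} and \ref{lem4.5}, $E^1$ has size $\gamma\lambda^2$. If $E^n$ has size $a\leq\gamma\lambda^2$, then by Lemmas \ref{lem4.2} and \ref{lem4.4}, $E^{n+1}$ has size
$$
a\big(k^{-1/4}+\lambda k^{-1/9}+\lambda^3\gamma\big)\leq ak^{-1/20}.
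$$
Since $\gamma\lambda^5\leq k^{-1/20}$, both $E^n$ and $Y^{n+1}$ have size $k^{-n/20}$. They involve only modes with $|j|\leq2^n$, and they vanish for $t\leq t_0+\tau^2$. We stop at $n_*=40r+60$, so that $|j|\leq J$ throughout, and take
$$
(\psi,\theta)=Y^0+Y^1+\dots+Y^{n_*}.
$$
Property (i) and the bound on $T$ are clear.

For (iii), note that $(1-\vartheta)E(Y^0)=(1-\vartheta)\cR(\psi_0,\theta_0)$. Therefore
$$
\cS=\cR(\Psi_B,T_B)+(0,S)+E^{n_*}.
$$
The first term is $\cO(N^C\gamma)$, and the $(0,0)$ mode of $E^{n_*}$ is $\cO(k^{-1/2})$. Neither oscillates, so each derivative costs only $N$. All other modes have envelopes $\cO(k'k^{-2r-3})$, and each derivative of such a mode costs at most $k'$. As $N^C\gamma\leq k^{-0.06}$, we obtain $\|\cS\|_{C^r}\leq k^{-1/20}$.

It remains to prove (ii). For $t\geq t_1$ the background vanishes, and the pair is supported in $I_1\cup I_2$. On $I_2$ it contains only the modes $(j,jm)$, $0<|j|\leq J$, and is supported in $|x|\leq2d'$. The phases are $j(k'x+\mu'z)$, where $\mu'=\eta_{1m}$ lies in $[\frac V{4J},V]$ by \eqref{4.7}. In particular $(k')^{1/2}\leq\mu'\leq V'$.

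On $I_2$ the functions $A_l$, $E(Y^0)$ and $S$ vanish. Lemma \ref{lem4.2}, with $Y=0$ and $\tilde Y=Y^1+\dots+Y^{n_*}$, therefore gives
$$
\partial_t\theta_{j,jm}=-w_{j,jm}\partial_zG+\cO(Wk^{-1/9})\quad\text{on }I_2.
$$
By \eqref{4.11} and the size of the corrections, on the support of $G$,
$$
w_{j,jm}=-\mathbf 1_{|j|=1}W\chi(x/d')\ell_2+\cO(Wk^{-1/20}).
$$
Integrate in time, and recall that $\gamma W=\epsilon'$. For $t\geq t_1$ we get
$$
\theta_{j,jm}=\mathbf 1_{|j|=1}\,\epsilon'\chi(x/d')g_2+\cO(\epsilon'k^{-0.049}).
$$
Since $(k')^{-1/30}=k^{-1/24}$ and $\cL^CN\leq N'$, this is \eqref{4.3} at frequency $k'$.

For $t\geq t_1$, on $I_2$, we have $U=G=0$ and
$$
\theta_{j,jm}=\cO(\lambda^2W),\qquad\psi_{j,jm}=\cO\big(\lambda^2W/(k'V^2)\big).
$$
Insert these bounds into \eqref{4.6} and \eqref{4.5}, whose nonzero modes have size $k^{-2r-3}$ there. The result is
$$
\partial_t\theta_{j,jm}=\cO(\lambda^4W^2/V),\qquad i\nu j^3k'(\mu')^2\psi_{j,jm}-\theta_{j,jm}=\cO(\lambda^2WN/V).
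$$
Both quantities are $\cO(k^{-3/2})$, whereas $\epsilon'(k')^{-1/4}\geq k^{-5/4}$. This proves \eqref{4.4} at frequency $k'$, and completes the proof.
\end{proof}

\section{Blow-up in finite time}\label{sec5}

We iterate Proposition \ref{prop4.1}. After each step we slide the used pump out of the column in which the next step takes place.

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $k_{n+1}=k_n^{5/4}$, and let $\cL_n,\tau_n,d_n,\epsilon_n$ be the corresponding parameters. Take $k_1\geq k_*(1)$ so large that $\sum_n\cL_n^{-1/2}\leq\frac12$, $\sum_nd_n\leq\frac1{100}$ and $d_{n+1}\leq d_n/10$. Choose integers $r_n\to\infty$, nondecreasing in $n$, with $k_n\geq k_*(r_n)$. Start at $t=0$ with the pump of frequency $k_1$ in $I_1$ given by
$$
\mu=k_1^{1/2},\qquad A_{\pm1}=\epsilon_1\chi(x/d_1)g_1,\qquad B_{\pm1}=\pm\frac{A_{\pm1}}{i\nu k_1\mu^2}.
$$

Suppose that, from a time $s_n$ on, the pair constructed so far consists of a pump of frequency $k_n$ in a layer $I_\iota$, and of older pieces supported in $\{x>4d_n,\ z\in I_1\cup I_2\}$. For $t\geq s_n$, replace the pump by the pair of Proposition \ref{prop4.1} with $r=r_n$. Its support does not meet the older pieces, so the residuals add. Let $\cS_n$, $\vartheta_n$ and $t_n$ denote the objects $\cS$, $\vartheta$ and $t_1$ of this step.

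For $t\geq t_n$ everything is supported in the two layers, and the new pump lies in the layer other than $I_\iota$. Fix a smooth function $\omega_\iota(z)$ of zero mean, equal to $1$ near $I_\iota$, equal to $0$ near the other layer, and vanishing near $0$ and $h$. Let
$$
x_n(t)=20d_n\sH\big((t-t_n)/\tau_n\big).
$$
Add $\dot x_n(t)\int_0^z\omega_\iota\,dz'$ to the stream function, and replace $x$ by $x-x_n(t)$ in all pieces that lie in $I_\iota$. The added flow is a rigid translation on each layer. So the residuals of these pieces are merely translated. The only new residual is that of the added shear, and its $C^r$ norm is at most $C_rd_n\cL_n^{r+2}$.

From the time $s_{n+1}=t_n+\tau_n$ on, all pieces except the new pump lie in $x\geq16d_n$. Their total displacement is at most $20\sum d_n\leq\frac15$, so they never wrap around the period. Pieces in the same layer move together and stay disjoint. Thus the induction continues. The times $s_n$ increase to some $t_*\leq\frac12$, and we obtain a smooth pair $(\Psi,T)$ on $[0,t_*)$ with $|T|\leq1$.

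The residual of this pair is the sum of three contributions. The first is $1-\vartheta_1$ times the residual of the initial pump. The second is the sum of the residuals of the sliding shears, which converges in every $C^r$ because $d_n=\exp(-\cL_n^{1/3})$. The third is $\sum_n\tilde\cS_n$, where $\tilde\cS_n$ equals $\cS_n$ for $t\leq t_n$, with $\cS_n=0$ for $t\leq s_n$. For $t\geq t_n$, the part of $\cS_n$ in the layer of the new pump is multiplied by $1-\vartheta_{n+1}$. The other part is translated by $x_n+x_{n+2}+\cdots$, a smooth function of $t$ whose derivatives are bounded uniformly in $n$. Hence each $\tilde\cS_n$ is smooth on $\overline\Omega\times[0,t_*]$, and
$$
\|\tilde\cS_n\|_{C^r}\leq C_r\cL_n^{2r}k_n^{-1/20}\qquad\text{whenever }r_n\geq r.
$$
This series also converges in every $C^r$. By the remark after \eqref{4.1}, we have a solution with $F,Q\in C^\infty(\overline\Omega\times[0,t_*])$. On the other hand, \eqref{4.3} gives
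$$
\|\partial_xT(s_n)\|_1\geq c\,\epsilon_nk_nd_n\geq c\,k_n^{1/4}d_n\to\infty.
$$

Finally, consider a strong solution with the same data and forces, and let $(\hat v,\hat T)$ be its difference from $(v,T)$. On compact subintervals of $[0,t_*)$, the $L^2$ energy estimate gives
$$
\frac d{dt}\|(\hat v,\hat T)\|_2^2+\nu\|\nabla_H\hat v\|_2^2\leq C\big(1+\|\nabla v\|_\infty^2+\|\nabla T\|_\infty^2\big)\|(\hat v,\hat T)\|_2^2.
$$
So the two solutions coincide for $t<t_*$. The temperature is unbounded in $W^{1,1}$ on $(0,t_*)$, which contradicts Definition \ref{def1}.
\end{proof}

\section{Appendix: Gevrey estimates}\label{sec6}

\begin{proof}[\textbf{Proof of Lemma \ref{lem4.1}}]
The function $\eta$ changes only during moves. On a move, $\eta=\eta^-+D\sH(s)$, with $s=(t-t^-)/\tau^2$ and $|D|\leq k$. By \eqref{4.7}, and because $\xi$ stops at every fraction with denominator at most $J$, the function $\eta$ does not vanish in the interior of a move. Hence $|\eta|\geq|D|\min\{\sH,1-\sH\}$.

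By the symmetry $\sH(1-s)=1-\sH(s)$, we may assume $0<s\leq\frac12$. The function $\sH$ extends holomorphically to the disc of radius $cs$ about $s$, and is bounded there by $Ce^{-1/(2s)}$. On the disc of radius $cs^2$ it is bounded by $C\sH(s)$. If $s\geq1/(4\cL)$, Cauchy's estimate on the smaller disc gives
$$
|D\sH^{(n)}(s)|\leq C|\eta|\,n!\,(C\cL^2)^n.
$$
If $s<1/(4\cL)$, then $|D|e^{-1/(4s)}\leq1$, and the larger disc gives
$$
|D\sH^{(n)}(s)|\leq Cn!\,(cs)^{-n}e^{-1/(4s)}\leq C^n(n!)^2.
$$
Since $\tau^{-2}=\cL^2$, the bound on $\partial_t^n\eta$ follows.

Next extend $Z$ by zero in $z$, and regard $\eta$ as an independent variable. The Green function of $K$ gives, for $0\leq z\leq h$,
$$
K_\eta Z=-\int_0^\infty se^{-i\eta s}Z(z-s)\,ds+\frac zh\int_{\mathbb R}(h-z+s)e^{-i\eta s}Z(z-s)\,ds,
$$
and only $|s|\leq h$ contributes. Applying $\partial_\eta^n$ inserts the factor $(-is)^n$. For $n_1\leq n+2$, multiplication by $\eta^{n_1}$ can be converted into $n_1$ integrations by parts in $s$. The only boundary term comes from the first integral when $n_1=n+2$, and it has modulus $(n+1)!|Z|$. Therefore, for $n_0\in\{0,2\}$ and every multi-index $\beta$ in $(t,x,z)$,
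$$
\langle\eta\rangle^{n+n_0}\big|\partial_\eta^n\partial^\beta K_\eta Z\big|\leq\cL^CN^{n_0}X\,(\cL^CN)^{n+|\beta|}\big((n+|\beta|)!\big)^2.
$$
Now substitute $\eta=\eta(t)$. In Fa\`a di Bruno's formula, each $\partial_\eta$ is accompanied by one derivative of $\eta(t)$, and the factor $\langle\eta\rangle$ in the bound for that derivative is absorbed by the last estimate. The usual composition estimate in Gevrey class 2 then gives
$$
K_\eta Z=\cO(X),\qquad K_\eta Z=\cO(N^2X\langle\eta\rangle^{-2}).
$$
The same composition argument shows that $\chi_{jl}=\cO(1)$, and that $(1-\chi_{jl})\eta^{-n}=\cO(\langle\eta\rangle^{-n})$ for $n=1,2$. This proves the bound on $\cK_{jl}Z$. Finally,
$$
-(\partial_z+i\eta)^2\cK_{jl}Z=Z-(1-\chi_{jl})\big(2i\eta^{-1}\partial_zZ+\eta^{-2}\partial_z^2Z\big),
$$
and $|\eta|\geq k^{1/3}$ wherever $\chi_{jl}\neq1$. The remaining assertions follow.
\end{proof}

\end{document}
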